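\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{A Bernstein inequality and uniform laws\\ for scrambled net integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bsa}{\boldsymbol{a}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsal}{\boldsymbol{\alpha}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\mc}{\mathrm{MC}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
This article finds the tails of the integration error for nets under a nested uniform scramble. The inequalities of Rosenthal and Bernstein hold for every scrambled $(t,m,d)$-net and $(t,d)$-sequence once the moment order $p$ in their constants is replaced by $p^d$. For a bounded integrand, an error above $\epsilon$ then has probability at most $\exp(2-c(n\epsilon^2)^{1/d})$, and this order is attained on every Sobol' net. The motivation is optimization of an integral, which calls for bounds that hold uniformly over a class of integrands. For classes with bracketing entropy $O(\epsilon^{-\alpha})$, the uniform error is $o(n^{-1/2})$ when $\alpha<2/d$, and its exact worst case order is $n^{-1/(\alpha d)}$ when $\alpha>2/d$. That can be slower than Monte Carlo. Consistency is never lost: every uniform strong law for Monte Carlo also holds for scrambled sequences, as does the strong law in $L^1$.
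\end{abstract}

\section{Introduction}

Much of the appeal of Monte Carlo (MC) integration is that its guarantees ask so little of the integrand. A finite mean gives a strong law of large numbers (SLLN). A finite variance gives errors of order $n^{-1/2}$ from $n$ function values. If the integrand is bounded, then large errors are exponentially rare. That last fact is what allows one sample to serve for many integrands at once, as it must when we minimize an estimated integral over a parameter.

Randomized quasi-Monte Carlo (RQMC) uses dependent points that are spread more evenly than independent ones. Its best understood form is the scrambled net of Owen \cite{rtms}. Scrambled nets are far more accurate than MC on smooth integrands, and one would like to know how many of the MC guarantees they keep. Their variance is never more than a constant times that of MC \cite{snxs}. Owen and Rudolf \cite{owru} used this to prove an SLLN for integrands in $L^p$ with $p>1$, prompted by the use of RQMC in Bayesian optimization \cite{bala}. Hofstadler and Rudolf \cite{horu} obtained a weak law in $L^1$. Melnikov and Milz \cite{memi} deduced uniform laws from \cite{owru} for integrands that are continuous in a parameter.

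Those results all rest on second moments, and less is known about the tails. Loh's central limit theorem \cite{loh} is for smooth integrands and $t=0$. The negative dependence results in \cite{wiart} concern pairs of points. The finite sample bounds in \cite{gobet,jain} get their concentration from independent replicates of the whole net. For one scrambled net in dimension $d\ge2$ and a general bounded integrand, we know of no earlier exponential bound. Chebychev's inequality only shows that an error of fixed size has probability $O(1/n)$.

Our contribution is to find the tail behavior and to work out what it means for optimization. The main result is that the estimate $\hat\mu_n$ of $\mu=\int f$ satisfies
\begin{align}\label{eq:intro}
\bigl(\e|\hat\mu_n-\mu|^p\bigr)^{1/p}\le
2\max\biggl\{\Bigl(\frac{\Lambda p^d}{n}\Bigr)^{1/2}\Vert f\Vert_2,\
\Bigl(\frac{\Lambda p^d}{n}\Bigr)^{1-1/p}\Vert f\Vert_p\biggr\}
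\end{align}
for all $p\ge2$, where $\Lambda$ does not depend on $n$, $p$ or $f$. There is no smoothness condition and no factor of $\log(n)$. MC obeys the same bound with $p$ in place of $p^d$, and we show that the power $d$ cannot be reduced. That power decides when scrambled nets improve on MC uniformly over a class of integrands. They do so for small classes, such as the usual finite dimensional ones. For some quite ordinary larger classes, scrambled Sobol' points converge at the rate $n^{-1/d}$ while MC attains $n^{-1/2}$.

The article is arranged as follows. Section~\ref{sec:background} recalls the MC results that serve as our benchmark. Section~\ref{sec:snets} defines scrambled nets and the Haar decomposition. Section~\ref{sec:tails} proves~\eqref{eq:intro}, the resulting Bernstein inequality and matching lower bounds. Section~\ref{sec:rates} gives sharp uniform rates of convergence. Section~\ref{sec:slln} shows that scrambled sequences satisfy a uniform SLLN whenever MC does. Section~\ref{sec:discussion} discusses limitations and other randomizations.

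\section{Background on tail bounds and uniform laws}\label{sec:background}

Integrands are Borel functions on $[0,1)^d$, and $\mu(f)$ is the integral of $f$. We write $\Vert\cdot\Vert_p$ for the $L^p$ norm of either an integrand or a random variable, and $|A|$ for the volume of a set $A$. The MC estimate is $\hat\mu_n^\mc(f)=(1/n)\sum_{i=1}^nf(\bsy_i)$ for independent uniform points $\bsy_i$.

One form of Rosenthal's inequality \cite{rose,pine} is that for $p\ge2$,
\begin{align}\label{eq:mcrose}
\Vert\hat\mu_n^\mc(f)-\mu(f)\Vert_p\le
C_0\max\bigl\{(p/n)^{1/2}\Vert f\Vert_2,\ (p/n)^{1-1/p}\Vert f\Vert_p\bigr\}
\end{align}
with an absolute constant $C_0$. The growth in $p$ is important. If $f$ has variance $\sigma^2$ and $|f-\mu(f)|\le M$, then optimizing over $p$ recovers Bernstein's inequality, in which an error above $\epsilon$ has probability at most of order $\exp(-c_0n\min\{\epsilon^2/\sigma^2,\epsilon/M\})$.

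An optimization problem involves a class $\cf$ of integrands, one for each value of the decision variable. If $\hat f$ minimizes an estimate $\hat\mu_n$ over $\cf$, then
$$
\mu(\hat f)-\inf_{f\in\cf}\mu(f)\le2\sup_{f\in\cf}|\hat\mu_n(f)-\mu(f)|.
$$
We say that a uniform SLLN holds for $\cf$ when this supremum tends to zero with probability one. To avoid questions of measurability we take $\cf$ to be countable. That also covers any class with a countable subclass giving the same supremum.

Rates of convergence depend on the size of $\cf$. An $\epsilon$-bracket is a set $\{f\mid f_-\le f\le f_+\}$ with $\Vert f_+-f_-\Vert_2\le\epsilon$. Let $N(\epsilon)$ be the least number of $\epsilon$-brackets that cover $\cf$, and call
$$
H(\epsilon)=1+\log N(\epsilon)
$$
the bracketing entropy of $\cf$. By a theorem of Ossiander \cite{ossi}, see also \cite[Chapter 2.14]{vdvw}, the expected uniform error of MC is $O(n^{-1/2})$ when $\int_0^1H(\epsilon)^{1/2}\rd\epsilon<\infty$. This covers $H(\epsilon)=O(\epsilon^{-\alpha})$ for every $\alpha<2$.

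\section{Scrambled nets and sequences}\label{sec:snets}

Fix an integer base $b\ge2$. An interval of level $k\ge0$ is one of the form $[rb^{-k},(r+1)b^{-k})\subseteq[0,1)$ for an integer $r$. Its children are the $b$ intervals of level $k+1$ inside it, and its ancestors are the intervals of lower level that contain it. An elementary interval is a product of $d$ such intervals, of any levels.

\begin{definition}
Let $m\ge t\ge0$ be integers. A list of $b^m$ points in $[0,1)^d$ is a $(t,m,d)$-net in base $b$ if each elementary interval $E$ with $|E|\ge b^{t-m}$ holds exactly $b^m|E|$ of them. An infinite list $\bsa_1,\bsa_2,\dots$ is a $(t,d)$-sequence in base $b$ if each run $\bsa_{rb^m+1},\dots,\bsa_{(r+1)b^m}$ with $r\ge0$ and $m\ge t$ is a $(t,m,d)$-net in base $b$.
\end{definition}

A net in base $2$ is a binary digital net if each binary digit of each coordinate of $\bsa_i$ is a linear function, modulo $2$, of the $m$ bits of $i-1$. The first $2^m$ points of a Sobol' sequence are an example. See \cite{dipi} for constructions. Only some of our lower bounds use this linear structure.

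\begin{definition}
For each $j=1,\dots,d$ and each interval $I$, let $\pi_{j,I}$ be an independent uniform random permutation of $\ints_b=\{0,\dots,b-1\}$. In the nested uniform scramble $\bsx_i$ of $\bsa_i$, digit $k+1$ of $x_{ij}$ is the image under $\pi_{j,I}$ of digit $k+1$ of $a_{ij}$, where $I$ is the interval of level $k$ containing $a_{ij}$.
\end{definition}

The scramble induces a bijection $\pi_j$ on the intervals of each level, and $\pi_j$ respects inclusion. The image $\pi_j(I)$ is determined by the permutations at the ancestors of $I$. Each $\bsx_i$ is uniform on $[0,1)^d$. With probability one, $x_{ij}\in\pi_j(I)$ exactly when $a_{ij}\in I$, so that nets and sequences remain nets and sequences \cite{rtms}.

Unless we say otherwise, $\bsx_1,\dots,\bsx_n$ is the scramble of either a $(t,m,d)$-net, or the first $n$ points of a $(t,d)$-sequence for an arbitrary $n\ge1$. We write
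$$
\hat\mu_n(f)=\frac1n\sum_{i=1}^nf(\bsx_i)\quad\text{and}\quad\ce_n(f)=\hat\mu_n(f)-\mu(f).
$$
The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $b$, $t$ and $d$, and on the exponents $\alpha$ and $s$ where those appear.

As in the variance analysis of \cite{snxs}, we use a Haar decomposition. For an interval $I$, let $D_I$ be the orthogonal projection of $L^2[0,1)$ onto the functions that vanish outside $I$, are constant on each child of $I$, and have integral zero. Let $D_\star$ be the projection onto constants. A \emph{box} is a tuple $R=(I_1,\dots,I_d)$ whose entries are intervals or the symbol $\star$, and are not all $\star$. When we treat $R$ as a set we mean $\prod_jI_j$, reading $\star$ as $[0,1)$. Put $g_R=(D_{I_1}\otimes\cdots\otimes D_{I_d})g$. Then $g=\mu(g)+\sum_Rg_R$ is an orthogonal decomposition. Two properties of it will be needed:
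\begin{align}
g_R&=(g\one_\Omega)_R\quad\text{if $R\subseteq\Omega$,}\label{eq:local}\\
(\one_{R'})_R&=0\quad\text{unless $R'\subseteq R$.}\label{eq:inside}
\end{align}
The first holds because we are projecting onto functions that vanish outside $R$. The second holds because $D_I\one_{I'}=0$ if $I'$ contains $I$ or is disjoint from it.

A step function is one that is constant on the elementary cubes of side $b^{-L}$ for some $L$. For a step function $g$, only finitely many $g_R$ are nonzero, and
\begin{align}\label{eq:defq}
Qg=\sum_R\Vert g_R\Vert_2^2\,\frac{\one_R}{|R|}
\end{align}
is again a step function. It is the square of a Littlewood-Paley square function of $g$, and $\mu(Qg)$ is the variance of $g$.

\section{RQMC moment and tail bounds}\label{sec:tails}

The proof of~\eqref{eq:intro} has two parts. The first bounds the error for $g$ by the sum of $Qg$ over the same points, at the cost of one factor $\sqrt p$ per coordinate. That sum is another scrambled net estimate, and so the bound can be applied again, to $Qg$, then to $QQg$ and so on. The second part shows that these iterates are no harder to handle than the powers $g^2,g^4,\dots$.

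We start with a known martingale inequality \cite{hitc,pine}. We include a proof, by Burkholder's method \cite{burk}, to have it in exactly the form we need. Random vectors take values in a Euclidean space with norm $|\cdot|$.

\begin{lemma}\label{lem:mart}
Let $Y_1,\dots,Y_N$ be martingale differences on a finite probability space, with $|Y_k|\le s_k$ for predictable $s_k$. Then for $p\ge2$,
$$
\Bigl\Vert\sum_kY_k\Bigr\Vert_p\le12\sqrt p\,\Bigl\Vert\Bigl(\sum_ks_k^2\Bigr)^{1/2}\Bigr\Vert_p.
$$
\end{lemma}
\begin{proof}
Let $M_k=Y_1+\dots+Y_k$, $M^*=\max_k|M_k|$, $S_k^2=s_1^2+\dots+s_k^2$ and $S=S_N$. We have $|M_k|^2\le|M_{k-1}|^2+s_k^2+2\langle M_{k-1},Y_k\rangle$. The right side lies between $(|M_{k-1}|-s_k)^2$ and $(|M_{k-1}|+s_k)^2$, and its conditional mean is their average. Since $u\mapsto\cosh(\theta\sqrt u)$ is convex and increasing, the conditional mean of $\cosh(\theta|M_k|)$ is at most $\cosh(\theta|M_{k-1}|)\cosh(\theta s_k)$. Hence $\cosh(\theta|M_k|)\exp(-\theta^2S_k^2/2)$ is a supermartingale. Its maximal inequality, with $\theta=r/v^2$, gives
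\begin{align}\label{eq:azuma}
\Pr(M^*\ge r,\ S\le v)\le2\exp(-r^2/(2v^2)).
\end{align}

Let $\delta=1/(4\sqrt p)$ and let $\tau$ be the first $k$ with $|M_k|>r$. If $M^*>2r$ and $S\le\delta r$, then $|M_\tau|\le3r/2$, and so the martingale restarted at $\tau$ goes beyond $r/2$. Applying~\eqref{eq:azuma} conditionally at time $\tau$,
$$
\Pr(M^*>2r)\le\Pr(S>\delta r)+2e^{-2p}\Pr(M^*>r).
$$
Multiply by $pr^{p-1}$, integrate over $r>0$ and use $2e^{-2p}\le2^{-p-1}$. The result is $\Vert M^*\Vert_p\le2^{1+1/p}\delta^{-1}\Vert S\Vert_p\le12\sqrt p\,\Vert S\Vert_p$.
\end{proof}

Next we apply this one coordinate at a time. Iterating a Hilbert space inequality is a familiar device in multiparameter harmonic analysis \cite{piph}, and it has been used in discrepancy theory \cite{blpv}.

\begin{lemma}\label{lem:multi}
Let $\xi_{j,k}$ for $1\le j\le d$ and $1\le k\le N$ be independent and uniform on $\ints_b$. For $\bsal\in\{0,\dots,N\}^d$ let $X_{\bsal}$ be a vector valued function of these variables such that
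\begin{enumerate}
\item[(i)] $X_{\bsal}$ depends only on the $\xi_{j,k}$ with $k\le\alpha_j$,
\item[(ii)] whenever $\alpha_j\ge1$, averaging $X_{\bsal}$ over $\xi_{j,\alpha_j}$ alone gives zero, and
\item[(iii)] $|X_{\bsal}|\le s_{\bsal}$, where $s_{\bsal}$ depends only on the $\xi_{j,k}$ with $k<\alpha_j$.
\end{enumerate}
Then for $p\ge2$,
$$
\Bigl\Vert\sum_{\bsal}X_{\bsal}\Bigr\Vert_p\le(169\,bp)^{d/2}\Bigl\Vert\Bigl(\sum_{\bsal}s_{\bsal}^2\Bigr)^{1/2}\Bigr\Vert_p.
$$
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=0$ there is one nonrandom term and nothing to prove. For $d\ge1$ write $\bsal=(\bsal',k)$ and $Y_k=\sum_{\bsal'}X_{\bsal',k}$. Let a superscript $z\in\ints_b$ on $Y_k$ or $X_{\bsal',k}$ mean that $\xi_{d,k}$ has been replaced by $z$, with no change if $k=0$.

First fix the variables with $j<d$. Then $Y_0$ is constant, and $Y_1,\dots,Y_N$ are martingale differences with the predictable bounds $(\sum_z|Y_k^z|^2)^{1/2}$. Let $W$ be the vector formed by stacking all of the $Y_k^z$. Using $|Y_0|\le|W|$ and Lemma~\ref{lem:mart}, and then averaging over the fixed variables, we get $\Vert\sum_kY_k\Vert_p\le13\sqrt p\,\Vert W\Vert_p$.

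Now fix the variables with $j=d$ instead. We have $W=\sum_{\bsal'}W_{\bsal'}$, where $W_{\bsal'}$ stacks the $X_{\bsal',k}^z$ over $k$ and $z$. These vectors satisfy (i) and (ii) in dimension $d-1$. Because $s_{\bsal',k}$ does not involve $\xi_{d,k}$, they also satisfy (iii), with the bounds $(b\sum_ks_{\bsal',k}^2)^{1/2}$. The induction hypothesis completes the proof.
\end{proof}

The following lemma is the only step in the proof of~\eqref{eq:intro} that uses the net property.

\begin{lemma}\label{lem:square}
For every step function $g$ and $p\ge2$,
$$
\Vert n\ce_n(g)\Vert_p^2\le b^t(169\,b^3p)^d\,\Bigl\Vert\sum_{i=1}^n(Qg)(\bsx_i)\Bigr\Vert_{p/2}.
$$
\end{lemma}
\begin{proof}
For a box $R=(I_1,\dots,I_d)$ let $\pi R=(\pi_1(I_1),\dots,\pi_d(I_d))$ with $\pi_j(\star)=\star$. The map $R\mapsto\pi R$ is a bijection, and so
$$
n\ce_n(g)=\sum_RX_R\quad\text{for}\quad X_R=\sum_{i:\bsa_i\in R}g_{\pi R}(\bsx_i).
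$$
If $g$ is constant on cubes of side $b^{-L}$, then only intervals of level below $L$ take part.

Split each side of $R$ other than $\star$ into its children. This divides $R$ into at most $b^d$ cells of a common volume $b^{-k}\ge b^{-d}|R|$. For any choice of permutations, $X_R=\sum_{i=1}^n\tilde g(\bsa_i)$, where $\tilde g$ vanishes outside $R$ and takes on each cell the value that $g_{\pi R}$ takes on the image of that cell. Therefore
$$
\mu(\tilde g)=0\quad\text{and}\quad\Vert\tilde g\Vert_\infty^2\le b^d\Vert g_{\pi R}\Vert_2^2/|R|.
$$
Let $N_R$ be the number of $\bsa_1,\dots,\bsa_n$ in $R$. We claim that
\begin{align}\label{eq:balance}
|X_R|\le\min\{N_R,b^{t+d}\}\,\Vert\tilde g\Vert_\infty.
\end{align}
The bound by $N_R$ is clear. For a sequence, each complete run of $b^{k+t}$ points is a net that integrates $\tilde g$ exactly. The leftover points belong to one more such net, which has $b^{k+t}|R|\le b^{t+d}$ points in $R$. For a $(t,m,d)$-net, $X_R=0$ if $k+t\le m$. Otherwise $R$ lies in an elementary interval of volume $\max\{|R|,b^{t-m}\}\le b^{t+d-m}$, and so $N_R\le b^{t+d}$. This proves~\eqref{eq:balance}, from which
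$$
X_R^2\le s_R^2\equiv b^{t+2d}N_R\Vert g_{\pi R}\Vert_2^2/|R|,
\qquad
\sum_Rs_R^2=b^{t+2d}\sum_{i=1}^n(Qg)(\bsx_i).
$$

We may generate $\pi_{j,I}$ as $\pi'_{j,I}+\xi_{j,I}$ modulo $b$, where the $\pi'_{j,I}$ are uniform permutations, the $\xi_{j,I}$ are uniform on $\ints_b$, and all are independent. Condition on the $\pi'_{j,I}$. Give $\star$ the index $0$ and number the intervals from $1$ in order of increasing level. For the index $(0,\dots,0)$ take $X=s=0$. The box $\pi R$, and hence $s_R$, depends only on the shifts at ancestors of the $I_j$. The term $X_R$ depends on those and on the $\xi_{j,I_j}$. As $\xi_{j,I_j}$ runs through $\ints_b$, the coordinate $x_{ij}$ of a point with $\bsa_i\in R$ visits each child of $\pi_j(I_j)$ once, so $g_{\pi R}(\bsx_i)$ averages to zero. Thus Lemma~\ref{lem:multi} applies. Averaging the $p$th power of its conclusion over the $\pi'_{j,I}$ gives the result.
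\end{proof}

The obstacle now is that $Qg$ has no pointwise bound in terms of $g$. It can be arbitrarily large even when $|g|\le1$. We need a substitute for the inequality $|g|\le w$ that survives the passage from $g$ to $Qg$. The substitute is a weighted form of the product Carleson condition of Chang and Fefferman \cite{chan,chfe}.

\begin{definition}
A step function $g$ is \emph{controlled} by a bounded function $w\ge0$ if
$$
\sum_{R\subseteq\Omega}\Vert g_R\Vert_2^2\le\int_\Omega w(\bsx)^2\rd\bsx
$$
for every measurable $\Omega\subseteq[0,1)^d$.
\end{definition}

By~\eqref{eq:local} and Bessel's inequality, $g$ is always controlled by $|g|$. It is essential below that $\Omega$ can be any set, not only a box.

\begin{lemma}\label{lem:control}
If $g$ is controlled by $w$, then $\Vert Qg\Vert_q\le q^d\Vert w^2\Vert_q$ for $1\le q<\infty$, and $2^{-d}Qg$ is controlled by $w^2$.
\end{lemma}
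\begin{proof}
For $\phi\ge0$ let $\bar\phi_R$ be the average of $\phi$ over $R$, and let $\cm\phi(\bsx)=\sup_{R\ni\bsx}\bar\phi_R$. The operator $\cm$ is dominated by the composition of $d$ one dimensional martingale maximal operators. If $1/q+1/q'=1$, then Doob's inequality gives $\Vert\cm\phi\Vert_{q'}\le q^d\Vert\phi\Vert_{q'}$.

Let $G_\Omega$ be the part of the sum~\eqref{eq:defq} over $R\subseteq\Omega$. Any box with $\bar\phi_R>u$ lies inside the set $\{\cm\phi>u\}$. Therefore
\begin{align*}
\int G_\Omega\,\phi
&=\int_0^\infty\sum_{R\subseteq\Omega,\ \bar\phi_R>u}\Vert g_R\Vert_2^2\rd u
\le\int_0^\infty\Bigl(\int_{\Omega\cap\{\cm\phi>u\}}w^2\Bigr)\rd u\\
&=\int_\Omega w^2\,\cm\phi\le q^d\Vert w^2\one_\Omega\Vert_q\Vert\phi\Vert_{q'}.
\end{align*}
By duality, $\Vert G_\Omega\Vert_q\le q^d\Vert w^2\one_\Omega\Vert_q$. The first claim is the case $\Omega=[0,1)^d$. For the second, \eqref{eq:inside} shows that $(Qg)_R=(G_\Omega)_R$ for all $R\subseteq\Omega$. Then Bessel's inequality and the case $q=2$ give
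$$
\sum_{R\subseteq\Omega}\Vert(Qg)_R\Vert_2^2\le\Vert G_\Omega\Vert_2^2\le4^d\int_\Omega w^4.\qedhere
$$
\end{proof}

We can now prove the main result. Each use of Lemma~\ref{lem:square} halves the order of the moment, as in a classical proof of Rosenthal's inequality. When the order falls below $2$ we finish with the interpolation argument of Owen and Rudolf \cite{owru}.

\begin{theorem}\label{thm:rosenthal}
Let $\bsx_1,\dots,\bsx_n$ be a nested uniform scramble of a $(t,m,d)$-net in base $b$, or of the first $n\ge1$ points of a $(t,d)$-sequence in base $b$. Let $p\ge2$, $\Lambda=b^t(338\,b^3)^d$ and $\lambda=\Lambda p^d$. Then for every $f\in L^p[0,1)^d$,
\begin{align}\label{eq:rosenthal}
\Vert\ce_n(f)\Vert_p\le2\max\bigl\{(\lambda/n)^{1/2}\Vert f\Vert_2,\ (\lambda/n)^{1-1/p}\Vert f\Vert_p\bigr\}.
\end{align}
\end{theorem}
\begin{proof}
Step functions are dense in $L^p$, and $\Vert\ce_n(f)\Vert_p\le2\Vert f\Vert_p$ because each $\bsx_i$ is uniform. So we may take $f$ to be a step function. After rescaling $f$, it is enough to show that $\Vert n\ce_n(f)\Vert_p\le2\lambda$ when $n\mu(f^2)\le\lambda$ and $n\mu(|f|^p)\le\lambda$. By H\"older's inequality we then have
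\begin{align}\label{eq:normalized}
n\mu(|f|^r)\le\lambda\quad\text{for all $2\le r\le p$.}
\end{align}

Let $g_0=f$ and $g_{j+1}=2^{-d}Qg_j$. By Lemma~\ref{lem:control} and induction, $g_j$ is controlled by $|f|^{2^j}$. The same lemma gives
\begin{align}\label{eq:gj}
\Vert g_j\Vert_q^q\le\mu\bigl(|f|^{2^jq}\bigr)\quad\text{for $j\ge1$ and $1\le q\le2$.}
\end{align}
Put $p_j=p/2^j$ and choose $J\ge1$ with $1\le p_J<2$. For $1\le j\le J$ let $A_j=\Vert\sum_{i=1}^ng_j(\bsx_i)\Vert_{p_j}$. From~\eqref{eq:normalized}, \eqref{eq:gj} and Lemma~\ref{lem:square},
\begin{align}
A_j&\le\lambda+\Vert n\ce_n(g_j)\Vert_{p_j},&&1\le j\le J,\label{eq:rec1}\\
\Vert n\ce_n(g_j)\Vert_{p_j}&\le\sqrt{\lambda A_{j+1}},&&0\le j<J.\label{eq:rec2}
\end{align}

It remains to start the recursion. The operator $n\ce_n$ has norm at most $2n$ on $L^1$. By Lemma~\ref{lem:square} with exponent $2$ and density, it has norm at most $\sqrt{\lambda n}$ on $L^2$. Both bounds hold for complex integrands too. For $q=p_J$, the Riesz-Thorin theorem \cite[Chapter 4]{besh} bounds its norm on $L^q$ by $(2n)^{2/q-1}(\lambda n)^{1-1/q}$. Using~\eqref{eq:gj} and~\eqref{eq:normalized} with $2^Jq=p$,
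$$
\Vert n\ce_n(g_J)\Vert_q\le2\lambda^{1-1/q}\bigl(n\Vert g_J\Vert_q^q\bigr)^{1/q}\le2\lambda.
$$
Thus $A_J\le3\lambda$. If $1\le j<J$ and $A_{j+1}\le3\lambda$, then~\eqref{eq:rec1} and~\eqref{eq:rec2} give $A_j\le(1+\sqrt3)\lambda\le3\lambda$. Hence $A_1\le3\lambda$, and~\eqref{eq:rec2} with $j=0$ gives $\Vert n\ce_n(f)\Vert_p\le\sqrt3\lambda$.
\end{proof}

\begin{corollary}[Bernstein inequality]\label{cor:bernstein}
In the setting of Theorem~\ref{thm:rosenthal}, for bounded $f$ and $p\ge2$,
\begin{align}\label{eq:bernmom}
\Vert\ce_n(f)\Vert_p\le2\max\bigl\{(\Lambda p^d/n)^{1/2}\Vert f\Vert_2,\ (\Lambda p^d/n)\Vert f\Vert_\infty\bigr\}.
\end{align}
If $f$ has variance $\sigma^2>0$ and $|f-\mu(f)|\le M$, then for all $\epsilon>0$,
\begin{align}\label{eq:bernstein}
\Pr\bigl(|\ce_n(f)|\ge\epsilon\bigr)\le\exp\biggl(2-\Bigl(\frac{n}{30\Lambda}\min\Bigl\{\frac{\epsilon^2}{\sigma^2},\frac\epsilon M\Bigr\}\Bigr)^{1/d}\biggr).
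\end{align}
\end{corollary}
\begin{proof}
Since $\Vert f\Vert_p\le\Vert f\Vert_2^{2/p}\Vert f\Vert_\infty^{1-2/p}$, the second term in~\eqref{eq:rosenthal} is at most a weighted geometric mean of the two terms in~\eqref{eq:bernmom}. That proves~\eqref{eq:bernmom}. Write the right side of~\eqref{eq:bernstein} as $e^{2-p}$. We may suppose that $p\ge2$. Applying~\eqref{eq:bernmom} to $f-\mu(f)$ and using $4e^2<30$ gives $\Vert\ce_n(f)\Vert_p\le\epsilon/e$. Markov's inequality then bounds the probability by $e^{-p}$.
\end{proof}

These bounds keep the gains that RQMC makes on regular integrands, because we may first subtract from $f$ any function that the net integrates exactly. For example, let $f$ be the indicator of a convex set, and subtract its averages over the cubes of side $b^{-\lfloor(m-t)/d\rfloor}$. The difference is nonzero only on a set of volume $O(n^{-1/d})$. So with probability at least $1-e^{-p}$, a scrambled $(t,m,d)$-net has error at most $C(p^{d/2}n^{-1/2-1/(2d)}+p^d/n)$.

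Next we show that the exponent $1/d$ in~\eqref{eq:bernstein} is right. Two constructions will be used, here and in Section~\ref{sec:rates}. For the first, take any points $\bsa_i$ and let
\begin{align}\label{eq:defbk}
B_k=\text{the union of the cubes of side $b^{-k}$ containing some $\bsa_i$ with $i\le b^{kd}/2$.}
\end{align}
Then $|B_k|\le1/2$. The scramble moves these cubes using fewer than $db^k$ permutations, so $B_k$ has at most $(b!)^{db^k}$ possible images.

For the second, take a binary digital net with $n=2^m$ and let $k=\lfloor m/d\rfloor+1$. The first $k$ digits of the $d$ coordinates are $dk>m$ linear functions of $m$ bits, so they are linearly dependent. Hence there are sets $U_j\subseteq\{1,\dots,k\}$, not all empty, such that
\begin{align}\label{eq:walsh}
\prod_{j=1}^d\chi_j(a_{ij})=1\quad\text{for $i=1,\dots,n$,}
\end{align}
where $\chi_j(x)$ is $-1$ raised to the sum of the digits of $x$ with positions in $U_j$. Let $u=\{j\mid U_j\ne\varnothing\}$. For $j\in u$, the Walsh function $\chi_j$ has integral zero.

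\begin{theorem}\label{thm:lower}
(a) For the scramble of any $n$ points in $[0,1)^d$, there is an indicator function $f$ with $\Pr(\ce_n(f)\ge1/2)\ge\exp(-Cn^{1/d})$.

(b) For the scramble of any binary digital $(t,m,d)$-net, there is a function $f$ with values $\pm1$ such that
$$
\Vert\ce_n(f)\Vert_p\ge e^{-d}(p^d/n)^{1/2}\quad\text{for all $2\le p\le n^{1/d}$,}
$$
and
$$
\Pr\bigl(|\ce_n(f)|\ge\epsilon\bigr)\ge\exp\bigl(-C(n\epsilon^2)^{1/d}\bigr)\quad\text{for all $n^{-1/2}\le\epsilon\le e^{-d}/2$.}
$$
\end{theorem}
\begin{proof}
For (a), take the least $k$ with $b^{kd}\ge2n$ and let $f=\one_{B_k}$. With probability at least $(b!)^{-db^k}$, every permutation at a level below $k$ is the identity. Then $\hat\mu_n(f)=1$, while $\mu(f)\le1/2$.

For (b), let $f(\bsx)=\prod_j\chi_j(x_j)$, so that $\mu(f)=0$. In base $2$, each permutation adds a random bit to a digit. For $j\in u$ let $I_{ij}$ be the interval of level $\max(U_j)-1$ containing $a_{ij}$. Then $\chi_j(x_{ij})=\chi_j(a_{ij})\eta_j(I_{ij})$, where $\eta_j(I)$ is the sign given by the random bit at $I$, times a sign determined by the bits at the ancestors of $I$. As $j$ runs over $u$ and $I$ over the intervals of level $\max(U_j)-1$, the $\eta_j(I)$ are independent uniform signs. There are at most $d2^{k-1}\le dn^{1/d}$ of them. By~\eqref{eq:walsh},
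$$
\ce_n(f)=\frac1n\sum_{i=1}^n\prod_{j\in u}\eta_j(I_{ij}).
$$
Let $\delta=(pn^{-1/d})^{1/2}\le1$ and $Z=\prod_{j,I}(1+\delta\eta_j(I))$. Then $Z\ge0$, $\e(Z)=1$ and $\e(Z^2)\le e^{dp}$. For $1/p+1/p'=1$ it follows that $\Vert Z\Vert_{p'}\le\Vert Z\Vert_1^{1-2/p}\Vert Z\Vert_2^{2/p}\le e^d$. Therefore
$$
(p^d/n)^{1/2}=\delta^d\le\delta^{|u|}=\e\bigl(Z\ce_n(f)\bigr)\le e^d\Vert\ce_n(f)\Vert_p.
$$
Together with~\eqref{eq:bernmom}, this shows that $\Vert\ce_n(f)\Vert_{2p}\le C\Vert\ce_n(f)\Vert_p$. The Paley-Zygmund inequality applied to $|\ce_n(f)|^p$ now gives
$$
\Pr\bigl(|\ce_n(f)|\ge\Vert\ce_n(f)\Vert_p/2\bigr)\ge(1-2^{-p})^2\Bigl(\frac{\Vert\ce_n(f)\Vert_p}{\Vert\ce_n(f)\Vert_{2p}}\Bigr)^{2p}\ge e^{-Cp}.
$$
Finally take $p=e^2(4n\epsilon^2)^{1/d}$, which lies in $[2,n^{1/d}]$ for the stated $\epsilon$.
\end{proof}

So Hoeffding's inequality is false for scrambled nets in every dimension $d\ge2$, even up to constants in the exponent. Their worst case tails are those of a product of $d$ independent Gaussian variables. Degenerate $U$-statistics of order $d$ behave in a similar way \cite{argi}.

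\section{Uniform rates of convergence}\label{sec:rates}

Corollary~\ref{cor:bernstein} lets us control many integrands at once. Suppose that there are at most $e^h$ functions $g$, with $h\ge1$, each having $\Vert g\Vert_2\le v$ and $\Vert g\Vert_\infty\le a$. Taking $p=2h$ in~\eqref{eq:bernmom},
\begin{align}\label{eq:finitemax}
\e\max_g|\ce_n(g)|\le e^{1/2}\max_g\Vert\ce_n(g)\Vert_p\le C(v\theta+a\theta^2),\qquad\theta=h^{d/2}/\sqrt n.
\end{align}

We also need the known fact \cite{snxs,gerb} that for a scrambled sequence and each $f\in L^2$,
\begin{align}\label{eq:littleo}
\sqrt n\,\Vert\ce_n(f)\Vert_2\to0.
\end{align}
To see this, note that $n\ce_n(g)$ is bounded for a step function $g$, because complete runs of a suitable fixed length integrate $g$ exactly. By Theorem~\ref{thm:rosenthal}, the limit superior in~\eqref{eq:littleo} is then at most $C\Vert f-g\Vert_2$, which can be made as small as we like.

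The next proof follows Ossiander's chaining with truncation \cite{ossi,vdvw}, with~\eqref{eq:finitemax} in place of its MC counterpart. The condition on $F$ only fixes the scale.

\begin{theorem}\label{thm:bracket}
Let $\bsx_1,\bsx_2,\dots$ be a scrambled $(t,d)$-sequence in base $b$. Let $\cf$ be a countable class with bracketing entropy $H$, and suppose that $|f|\le F$ for all $f\in\cf$, where $\Vert F\Vert_2\le1/2$. Then for $n\ge1$ and $0<\delta\le1/4$,
\begin{align}\label{eq:bracket}
\e\sup_{f\in\cf}|\ce_n(f)|\le C\Bigl(\delta+\frac1{\sqrt n}\int_\delta^1H(\epsilon)^{d/2}\rd\epsilon\Bigr).
\end{align}
If $\int_0^1H(\epsilon)^{d/2}\rd\epsilon<\infty$, then $\e\sup_{f\in\cf}|\ce_n(f)|=o(n^{-1/2})$.
\end{theorem}
\begin{proof}
Let $\epsilon_q=2^{-q}$, $h_q=\sum_{r=0}^qH(\epsilon_r)$, $\theta_q=h_q^{d/2}/\sqrt n$ and $a_q=\epsilon_q/\theta_{q+1}$. Take integers $0\le q_0<q_1$ with $h_{q_1}<\infty$. By intersecting bracket covers we get nested partitions $\cp_0,\dots,\cp_{q_1}$ of $\cf$, where $\cp_q$ has at most $e^{h_q}$ parts, each inside an $\epsilon_q$-bracket. We take $\cp_0=\{\cf\}$. Choose one member from each part. For $f\in\cf$, let $f_q$ be the member chosen from its part of $\cp_q$, and let $\Delta_q$ be the pointwise supremum of $|g-g'|$ over $g$ and $g'$ in that part. Then $\Delta_q$ is nonincreasing in $q$ and $\Vert\Delta_q\Vert_2\le\epsilon_q$.

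Let $\tau(\bsx)$ be the least $q$ with $q_0\le q<q_1$ and $\Delta_q(\bsx)>a_q$, or $q_1$ if there is none. Define $V_q=(f_q-f_{q-1})\one\{\tau\ge q\}$ and $W_q=\Delta_q\one\{\tau=q\}$. Both depend on $f$ only through its part of $\cp_q$, and
$$
f=f_{q_0}+\sum_{q=q_0+1}^{q_1}V_q+\sum_{q=q_0}^{q_1}(f-f_q)\one\{\tau=q\}.
$$
Term $q$ of the last sum is at most $W_q$ in absolute value, so its absolute error is at most $|\ce_n(W_q)|+2\mu(W_q)$. For $q<q_1$ we have $\mu(W_q)\le\epsilon_q^2/a_q=2\epsilon_{q+1}\theta_{q+1}$, while $\mu(W_{q_1})\le\epsilon_{q_1}$. For $q>q_0$, both $|V_q|$ and $W_q$ are at most $\min\{\Delta_{q-1},a_{q-1}\}$. By~\eqref{eq:finitemax}, their expected maximum errors are at most $C\epsilon_q\theta_q$. Altogether,
\begin{align}\label{eq:chain}
\e\sup_f|\ce_n(f)|\le\e\max_f|\ce_n(f_{q_0})|+\e\max_f|\ce_n(W_{q_0})|+2\epsilon_{q_1}+C\sum_{q=q_0+1}^{q_1}\epsilon_q\theta_q.
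\end{align}

Summing a geometric series gives $h_q\le C\max_{r\le q}2^{(q-r)/d}H(\epsilon_r)$, and so $h_q^{d/2}\le C\sum_{r\le q}2^{(q-r)/2}H(\epsilon_r)^{d/2}$. Since $H$ is nonincreasing,
\begin{align}\label{eq:entsum}
\sum_{q=0}^{q_1}\epsilon_qh_q^{d/2}\le C\sum_{r=0}^{q_1}\epsilon_rH(\epsilon_r)^{d/2}\le C\int_{\epsilon_{q_1}/2}^1H(\epsilon)^{d/2}\rd\epsilon.
\end{align}
To get~\eqref{eq:bracket}, we may suppose that its right side is finite. Take $q_0=0$ and choose $q_1$ with $2\delta\le\epsilon_{q_1}<4\delta$. Each maximum in~\eqref{eq:chain} is then over a single function of $L^2$ norm at most one, and contributes at most $C/\sqrt n$.

For the last claim, fix $q_0$ and let $q_1\to\infty$. Each maximum in~\eqref{eq:chain} is over a fixed finite number of functions. The first is $o(n^{-1/2})$ by~\eqref{eq:littleo}. So is the second, by Theorem~\ref{thm:rosenthal} with $p=2$, because $a_{q_0}\to\infty$ and hence $\Vert W_{q_0}\Vert_2\to0$ as $n\to\infty$. Therefore
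$$
\limsup_{n\to\infty}\sqrt n\,\e\sup_f|\ce_n(f)|\le C\sum_{q>q_0}\epsilon_qh_q^{d/2}.
$$
By~\eqref{eq:entsum} this is the tail of a convergent series, and we let $q_0\to\infty$.
\end{proof}

For $H(\epsilon)=O(\epsilon^{-\alpha})$, we can take $\delta=n^{-1/(\alpha d)}$ when $\alpha\ge2/d$, and find that
\begin{align}\label{eq:rates}
\e\sup_{f\in\cf}|\ce_n(f)|=\begin{cases}o(n^{-1/2}),&\alpha<2/d,\\ O(n^{-1/2}\log n),&\alpha=2/d,\\ O(n^{-1/(\alpha d)}),&\alpha>2/d.\end{cases}
\end{align}
The first case includes families of square integrable functions that are H\"older continuous in a bounded finite dimensional parameter, with a square integrable H\"older constant. For those, $H(\epsilon)$ grows only logarithmically, and no regularity in $\bsx$ is needed.

The threshold $2/d$ and the exponent $1/(\alpha d)$ are both exact, and the slow rate occurs for simple classes. For an integer $s\ge1$, let $\cf_s$ consist of the functions
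$$
f(\bsx)=\min_{1\le j\le d}g_j(x_j)
$$
where $g_j\in C^s[0,1]$ and all derivatives of $g_j$ of orders $0$ to $s$ are bounded by one. Such an $f$ could be the capacity of $d$ components in series. The class is separable in the uniform norm, and it has $H(\epsilon)=O(\epsilon^{-1/s})$ by \cite[Theorem 2.7.1]{vdvw}. Its expected uniform error under MC is thus $O(n^{-1/2})$ for every $s$ and $d$.

\begin{theorem}\label{thm:ratelower}
(a) For any $\alpha>0$ and any sequence $\bsa_1,\bsa_2,\dots$ in $[0,1)^d$, there is a countable class $\cf$ of functions into $[0,1]$, with $H(\epsilon)\le C\epsilon^{-\alpha}$ for $\epsilon\le1$, such that with probability one the scrambled sequence has
$$
\sup_{f\in\cf}|\ce_n(f)|\ge cn^{-1/(\alpha d)}\quad\text{for all $n\ge1$.}
$$

(b) With probability one, a scrambled binary digital net of $n$ points has
$$
\sup_{f\in\cf_s}|\ce_n(f)|\ge cn^{-s/d}.
$$
\end{theorem}
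\begin{proof}
For (a), let $\cf$ contain $b^{-k/\alpha}\one_B$ for each $k\ge1$ and each possible image $B$ of the set $B_k$ in~\eqref{eq:defbk}. One $\epsilon$-bracket covers all of the functions with $b^{-k/\alpha}\le\epsilon$. The others number at most $\sum_{b^k<\epsilon^{-\alpha}}(b!)^{db^k}\le\exp(C\epsilon^{-\alpha})$. Given $n$, take the least $k$ with $b^{kd}\ge2n$. The actual image of $B_k$ holds all of $\bsx_1,\dots,\bsx_n$ and has volume at most $1/2$. The corresponding function has error at least $b^{-k/\alpha}/2\ge cn^{-1/(\alpha d)}$.

For (b), use~\eqref{eq:walsh} and pick $j_0\in u$. Let $E_j$ be the image under $\pi_j$ of $\{\chi_j=1\}$ for $j\ne j_0$, and of $\{\chi_j=-1\}$ for $j=j_0$. Each $E_j$ is a union of intervals of level $k$ with total length at least $1/2$. No $\bsx_i$ lies in $\prod_jE_j$. Fix a smooth $\psi\ge0$, supported in $(0,1)$ and positive on $[1/4,3/4]$, whose derivatives of orders $0$ to $s$ are bounded by one. Let $g_j(x)=2^{-ks}\psi(2^kx-r)$ on each interval $[r2^{-k},(r+1)2^{-k})\subseteq E_j$, and let $g_j$ be zero elsewhere. Then $f(\bsx)=\min_jg_j(x_j)$ belongs to $\cf_s$ and vanishes at every $\bsx_i$. It is at least $c2^{-ks}$ on a set of volume at least $4^{-d}$, and $2^k\le2n^{1/d}$.
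\end{proof}

For $s<d/2$, the uniform error of scrambled Sobol' points over $\cf_s$ therefore has exact order $n^{-s/d}$ along $n=2^m$. That is worse than MC by a power of $n$, although by~\eqref{eq:littleo} every individual member of $\cf_s$ is integrated at a better rate than MC attains. For $s>d/2$ the uniform error is $o(n^{-1/2})$.

\section{A uniform SLLN without entropy conditions}\label{sec:slln}

Since scrambled nets can have a worse uniform rate than MC, one might fear that they fail to converge at all on some class where MC succeeds. This section shows that they cannot. The reason is that a few points picked at random from a large scrambled net are nearly independent in total variation.

As in \cite{etem,owru}, we pass from geometric sample sizes to all sample sizes by monotonicity. Suppose that $T_n\ge0$ is nondecreasing, and that for each integer $r\ge1$, $T_n/n^K\to\gamma$ along $n=rb^m$. Then $T_n/n^K\to\gamma$ along all integers. Indeed, for any integer $r_0\ge1$, each $n\ge r_0$ lies in some $[rb^m,(r+1)b^m)$ with $r_0\le r<br_0$, and the ratio of those endpoints is at most $1+1/r_0$.

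The first lemma removes the condition $p>1$ from the SLLN of \cite{owru}. It needs only the variance bound and the truncation used by Etemadi \cite{etem}.

\begin{lemma}\label{lem:l1}
For a scrambled $(t,d)$-sequence and $f\in L^1[0,1)^d$, we have $\hat\mu_n(f)\to\mu(f)$ with probability one.
\end{lemma}
\begin{proof}
We may take $f\ge0$. Let $f^{(n)}=f\one\{f\le n\}$. Summing over $n=rb^m$ for $m\ge0$ and fixed $r$, Theorem~\ref{thm:rosenthal} with $p=2$ gives
$$
\sum_n\e\bigl(\ce_n(f^{(n)})^2\bigr)\le C\int f^2\sum_n\frac{\one\{f\le n\}}n\le2C\mu(f).
$$
So $\hat\mu_n(f^{(n)})\to\mu(f)$ along these $n$ with probability one. Also $\sum_{i\ge1}\Pr(f(\bsx_i)>i)\le\mu(f)$. By the Borel-Cantelli lemma, $\max_{i\le n}f(\bsx_i)\le n$ for all large $n$, and then $\hat\mu_n(f)=\hat\mu_n(f^{(n)})$. Monotonicity of $n\hat\mu_n(f)$ extends the limit to all $n$.
\end{proof}

For a function $\Phi$ of $K$ points, define
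$$
V_n(\Phi)=\frac1{n^K}\sum_{i_1=1}^n\cdots\sum_{i_K=1}^n\Phi(\bsx_{i_1},\dots,\bsx_{i_K}).
$$

\begin{lemma}\label{lem:vstat}
Let $\Phi$ be a bounded nonnegative Borel function on $[0,1)^{dK}$. For a scrambled $(t,d)$-sequence, $V_n(\Phi)\to\int\Phi$ with probability one.
\end{lemma}
\begin{proof}
We may take $\Phi\le1$. Let $n=rb^m$ with $m\ge t$, and let $\ell=\lfloor(m-t)/d\rfloor$. Choose $i_1,\dots,i_K$ independently and uniformly from $\{1,\dots,n\}$. Every cube of side $b^{-\ell}$ holds the same number of points, so the cubes containing $\bsx_{i_1},\dots,\bsx_{i_K}$ are independent and uniformly chosen. With probability at least $1-dK^2b^{-\ell}$, these cubes have $K$ distinct sides in each coordinate. Given the indices and the permutations at levels below $\ell$, the remaining digits on that event come from disjoint sets of permutations. The points are then independent and uniform within their cubes.

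It follows that the law of $(\bsx_{i_1},\dots,\bsx_{i_K})$ is within $dK^2b^{-\ell}$ of the uniform law in total variation. Apply this to $\Phi$, and then with $2K$ points to $\Phi\otimes\Phi$, noting that $V_n(\Phi\otimes\Phi)=V_n(\Phi)^2$. We get
$$
\e\Bigl(\Bigl(V_n(\Phi)-\int\Phi\Bigr)^2\Bigr)\le6dK^2b^{-\ell}.
$$
This is summable over $m$, which gives convergence along $n=rb^m$. Monotonicity of $n^KV_n(\Phi)$ does the rest.
\end{proof}

\begin{theorem}\label{thm:uslln}
Let $\cf\subset L^1[0,1)^d$ be countable, and suppose that
$$
\Pr\Bigl(\lim_{n\to\infty}\sup_{f\in\cf}|\hat\mu_n^\mc(f)-\mu(f)|=0\Bigr)=1.
$$
Then for every scrambled $(t,d)$-sequence,
$$
\Pr\Bigl(\lim_{n\to\infty}\sup_{f\in\cf}|\hat\mu_n(f)-\mu(f)|=0\Bigr)=1.
$$
\end{theorem}
\begin{proof}
We may take $\mu(f)=0$ for all $f\in\cf$. Let $F=\sup_f|f|$ and
$$
\Phi_K(\bsy_1,\dots,\bsy_K)=\sup_f\Bigl|\frac1K\sum_{k=1}^Kf(\bsy_k)\Bigr|\le\frac1K\sum_{k=1}^KF(\bsy_k).
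$$
For independent uniform $\bsy_k$ we have $F(\bsy_K)/K\le\Phi_K+\Phi_{K-1}\to0$ with probability one. By the second Borel-Cantelli lemma, $F\in L^1$. The $\Phi_K$ are therefore uniformly integrable, and $\int\Phi_K\to0$.

Now $\hat\mu_n(f)$ is the average of $(1/K)\sum_kf(\bsx_{i_k})$ over all $n^K$ lists of indices. So for any $B>0$, by convexity,
$$
\sup_f|\hat\mu_n(f)|\le V_n(\Phi_K)\le V_n\bigl(\min\{\Phi_K,B\}\bigr)+\hat\mu_n\bigl((F-B)_+\bigr).
$$
By Lemmas~\ref{lem:l1} and~\ref{lem:vstat}, with probability one the limit superior of the left side is at most $\int\Phi_K+\mu((F-B)_+)$. Let $K$ and $B$ tend to infinity through the integers.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have extended the variance bound for scrambled nets to moments of all orders, with the best possible growth in the order, and used it to compare scrambled nets with MC over classes of integrands. Consistency always carries over. The rate $n^{-1/2}$ is beaten below the entropy exponent $2/d$ and can be lost above it. For choosing among $N$ integrands with values in $[0,1]$, equation~\eqref{eq:bernstein} shows that $n$ of order $(\log N)^d/\epsilon^2$ is enough for accuracy $\epsilon$, where MC needs order $(\log N)/\epsilon^2$. The images of the sets~\eqref{eq:defbk} show that the power $d$ is needed.

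The constant $\Lambda$ is far too large for~\eqref{eq:bernstein} to give useful confidence intervals, and we have not tried to reduce it. The exponent $1/d$ describes the worst case. If $f$ is a sum of functions of at most $d'$ variables each, then we may apply Corollary~\ref{cor:bernstein} to each bounded term using the corresponding projection of the net, and the exponent becomes $1/d'$. Our lower bound for small $\epsilon$ uses the linear structure of binary digital nets. We do not know whether some nets without that structure have lighter tails in that range.

The linear scramble of \cite{mato} is often used in place of the nested one, and the two have the same variance. They do not have the same tails, as is known from the study of median estimates \cite{paow}. For a binary digital net, choose a position at which the digit of $a_{i1}$ is a linear combination of the earlier digits. The linear scramble adds to that digit a uniformly random combination of the earlier ones, along with a random bit. With probability at least $1/n$ the result is the same for all $i$. The integrand equal to $-1$ raised to that digit then has error $\pm1$. For linear scrambles, Chebychev's inequality thus gives the right order for bounded integrands, and no form of Corollary~\ref{cor:bernstein} can hold. Exponential concentration is one thing that the extra cost of nested scrambling buys.

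\end{document}
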